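\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{\bf An elementary proof of the Luschgy--Pag\`es\\ moment estimates for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a real L\'evy process without Gaussian part and with Blumenthal--Getoor index $\beta$.
Extending work of Millar, Luschgy and Pag\`es bounded $\E\sup_{s\le t}|X_s-ds|^p$, for a suitable
drift $d$, in the three regimes $p>\beta$, $p<\beta$ and $p=\beta$. We give a short proof of all these
bounds which uses neither the Burkholder--Davis--Gundy inequality nor It\^o's formula. For $p\le2$
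they follow from one second moment computation. For $p>2$ they follow from the superadditivity in
time of the $p$-th moment of a symmetric L\'evy process.
\end{abstract}

\bigskip
\noindent{\em 2020 Mathematics Subject Classification: 60G51, 60E15.}

\section{Introduction and results}

This note is about the size in $L^p$, $0<p<\infty$, of the supremum of a L\'evy process over a short
time interval. Throughout, $X=(X_t)_{t\ge0}$ is a real c\`adl\`ag L\'evy process with characteristics
$(a,0,\nu)$, that is,
\[
\E e^{iuX_t}=\exp\Big(iuat+t\int\big(e^{iux}-1-iux\ind{|x|\le1}\big)\,d\nu(x)\Big).
\]
Its Blumenthal--Getoor index \cite{BG} is
$\beta=\inf\{p>0:\int_{\{|x|\le1\}}|x|^p\,d\nu(x)<\infty\}\in[0,2]$.
Moment assumptions on $X_1$ pass to $\nu$ by the standard implication
\begin{equation}\label{mom}
\E|X_1|^p<\infty\quad\Longrightarrow\quad\int_{\{|x|>1\}}|x|^p\,d\nu(x)<\infty ,
\end{equation}
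and if $X_1$ is integrable, so is $X_t$, with mean $t\,(a+\int_{\{|x|>1\}}x\,d\nu(x))$
(see \cite[Theorem 25.3 and Example 25.12]{Sato}). When $\int_{\{|x|\le1\}}|x|\,d\nu(x)<\infty$ we put
\[
a_0=a-\int_{\{|x|\le1\}}x\,d\nu(x),\qquad Y_t=X_t-a_0t .
\]
The three theorems below are due to Luschgy and Pag\`es \cite{LP}, and are numbered as in their 2006
preprint. Our contribution is the proof.

\begin{Thm}
Let $p>0$ satisfy $\E|X_1|^p<\infty$ and $\int_{\{|x|\le1\}}|x|^p\,d\nu(x)<\infty$ (the latter is
automatic for $p>\beta$), so that $m_p=\int|x|^p\,d\nu(x)$ is finite. Then, for all $t\ge0$,
\begin{align*}
\E\sup_{s\le t}|Y_s|^p&\le 81\,m_p\,t\qquad\text{if } p<1,\\
\E\sup_{s\le t}|X_s-s\,\E X_1|^p&\le 81\,m_p\,t\qquad\text{if } 1\le p\le2 .
\end{align*}
If $p>2$, then $\E\sup_{s\le t}|X_s|^p=O(t)$ as $t\to0$.
\end{Thm}

The range $\beta<p\le2$ goes back to Millar \cite{Mil}, who worked with Laplace transforms. The proof in
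\cite{LP} applies the Burkholder--Davis--Gundy inequality, about $\log_2p$ times in succession when
$p>2$. That inequality is also a main tool in K\"uhn's extension to L\'evy-type processes \cite{Kuhn}.
For $p\ge1$ the theorem can be deduced from Novikov's inequalities for compensated jump integrals
\cite{Nov}, whose proofs are surveyed by Marinelli and R\"ockner \cite{MR}. The most elementary of these
applies It\^o's formula to smooth approximations of $|x|^p$, estimates the Taylor remainder and, for
$p>2$, absorbs a term by Young's inequality. Such arguments also cover random integrands, which ours
does not. In exchange, the only martingale inequality we need is Doob's.

For $p<\beta$ the small jumps are assumed to satisfy
\begin{equation}\label{dom}
\nu(dx)\le|x|^{-\beta-1}\,l(|x|)\,dx\quad\text{on }\{0<|x|\le c\}
\end{equation}
for some $c\in(0,1]$. Here $l:(0,c]\to(0,\infty)$ is slowly varying at zero: it is measurable, and
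$l(\lambda x)/l(x)\to1$ as $x\to0$ for each $\lambda>0$. We write $\underline l(t)=l(t^{1/\beta})$.

\begin{Thm}
Let $0<p<\beta$, and suppose that $\E|X_1|^p<\infty$ and that \eqref{dom} holds. Set $U=X$ if $\beta>1$
and $U=Y$ if $\beta<1$. If $\beta=1$, suppose that $\nu$ is symmetric and set $U_t=X_t-at$.
Then, whenever $0<q<\beta<r$, we have as $t\to0$
\begin{align*}
\E\sup_{s\le t}|U_s|^p&=O\big(t^{p/\beta}\,[\,\underline l(t)^{p/r}+\underline l(t)^{p/q}\,]\big)
&&\text{if }\beta<2,\\
\E\sup_{s\le t}|U_s|^p&=O\big(t^{p/\beta}\,[\,1+\underline l(t)^{p/q}\,]\big)
&&\text{if }\beta=2.
\end{align*}
\end{Thm}

The statement in \cite{LP} also has a local boundedness assumption on $l$ and some restrictions on $q$
and $r$. These play no role below. The last theorem deals with the boundary cases.

\begin{Thm}
Let $0<\beta<2$ and suppose that \eqref{dom} holds with $l$ constant. Let $p=\beta$ if $\beta\ne1$ and
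$0<p\le1$ if $\beta=1$, and suppose that $\E|X_1|^p<\infty$. Set $U=X$ if $\beta\ge1$ and $U=Y$ if
$\beta<1$. Then, as $t\to0$,
\[
\E\sup_{s\le t}|U_s|^p=O\big((t\,|\log t|)^{p/\beta}\big).
\]
\end{Thm}

For $p\le2$, each theorem asserts a bound of order $\e^p$ for a certain $\e=\e(t)$. We prove it by
cutting the jumps at this same level $\e$ (Lemma 1). Cutting at a level that does not move during the
time interval is a classical device, see Pruitt \cite{Pru}. It was applied to small-time moments by
Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo \cite{GMU}, Bisewski and Ivanovs \cite{BI} and Grahovac
\cite{Gra}. Lemma 1 is a variant of their estimates, and is closest to the proof of
\cite[Lemma 4.1]{Gra}. We take the $L^2$-norm of the $(p/2)$-th power, which treats all $p\le2$ at once.
With the above choice of level, this replaces the moving threshold $s^{1/\beta}$ of \cite{LP} and the
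separate $L^q$ and $L^r$ martingale estimates attached to it.

For $p>2$ we do not decompose the process at all. We bound the moment at time $1$ \emph{from below} by
about $1/t$ times the moment at time $t$. The inequality that does this is well known: it is the scalar
inequality of Clarkson \cite{Cla}, which gives the easy, lower half of Rosenthal's inequality
\cite{Ros} for symmetric summands (see also \cite{Ruz}). We have not seen it used to prove Theorem 1.

The proofs are in Section 2, and Section 3 gives two examples.

\section{Proofs}

We rely on two basic facts about jumps. The first is the L\'evy--It\^o decomposition
\cite[Theorem 19.2]{Sato}, written at a level $\e>0$:
\begin{equation}\label{LI}
X_t=a_\e t+M_t+\sum_{s\le t}\Delta X_s\ind{|\Delta X_s|>\e},\qquad
a_\e=a+\int x\big(\ind{|x|\le\e}-\ind{|x|\le1}\big)\,d\nu(x),
\end{equation}
where $M$ is a c\`adl\`ag martingale with $\E M_t^2=t\int_{\{|x|\le\e\}}x^2\,d\nu(x)$. The second is the
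formula for the second moment of a Poisson sum \cite[Chapter 3]{King}: for Borel $g\ge0$ with $g(0)=0$,
\begin{equation}\label{Poi}
\E\Big(\sum_{s\le t}g(\Delta X_s)\Big)^2=t\int g^2\,d\nu+\Big(t\int g\,d\nu\Big)^2 .
\end{equation}
Doob's inequality is used in the form $\E\sup_{s\le t}|N_s|^p\le4\,\E|N_t|^p$, for c\`adl\`ag martingales
$N$ and $p\ge2$.

\begin{Lem}
Let $0<p\le2$, $t\ge0$, $\e>0$ and $d\in\R$. Then
\[
\E\sup_{s\le t}|X_s-ds|^p\le9\,(1+H)^2\,\e^p,\quad\text{where}\quad
H=\frac t\e\,|a_\e-d|+t\int\Big|\frac x\e\Big|^2\wedge\Big|\frac x\e\Big|^p\,d\nu(x).
\]
\end{Lem}

\noindent{\bf Proof.}
Put $g(x)=|x/\e|^{p/2}\ind{|x|>\e}$. On $[0,\infty)$ the function $u\mapsto u^{p/2}$ is subadditive and
at most $1+u$. So \eqref{LI} gives
\[
\sup_{s\le t}\Big|\frac{X_s-ds}{\e}\Big|^{p/2}
\le(1+H)+\sup_{s\le t}\frac{|M_s|}{\e}+\sum_{s\le t}g(\Delta X_s).
\]
By Doob's inequality the second term on the right has $L^2$-norm at most $2\sqrt H\le1+H$. Since
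$g\le g^2$ and $t\int g^2d\nu\le H$, formula \eqref{Poi} shows that the third has $L^2$-norm at most
$\sqrt{H+H^2}\le1+H$. Hence the left side has $L^2$-norm at most $3(1+H)$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem 1.}
CASE 1: $p\le2$. Take $d=a_0$ if $p<1$ and $d=\E X_1$ if $p\ge1$. Then $a_\e-d$ equals
\[
\int_{\{|x|\le\e\}}x\,d\nu(x)\quad\text{if }p<1,\qquad\qquad
-\int_{\{|x|>\e\}}x\,d\nu(x)\quad\text{if }p\ge1 .
\]
In both cases $|x/\e|\le|x/\e|^p$ on the domain of integration, so $H\le2tm_p/\e^p$. For every $\e$ with
$\e^p>tm_p$, Lemma 1 therefore gives the bound $81\,\e^p$. Let $\e^p$ decrease to $tm_p$.

\medskip
\noindent CASE 2: $p>2$. Let $W=X-X'$, where $X'$ is an independent copy of $X$, and let
$f(t)=\E|W_t|^p$. Now $u\mapsto u^{p/2}$ is convex and superadditive, so for real $x,y$
\[
\tfrac12\big(|x+y|^p+|x-y|^p\big)\ge(x^2+y^2)^{p/2}\ge|x|^p+|y|^p .
\]
Inserting the independent symmetric variables $W_s$ and $W_{s+t}-W_s$ and taking expectations, we get
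$f(s+t)\ge f(s)+f(t)$. Thus for $0<t\le1$ we have $\lfloor1/t\rfloor f(t)\le f(1)<\infty$, and so
$f(t)\le2f(1)\,t$. Since $X_t-t\,\E X_1=\E(W_t\mid X_t)$, the inequalities of Doob and Jensen give
\[
\E\sup_{s\le t}|X_s-s\,\E X_1|^p\le4f(t)\le8f(1)\,t .
\]
The drift contributes only $|t\,\E X_1|^p=O(t)$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorems 2 and 3.}
From regular variation we need only Potter's bound \cite[Theorem 1.5.6(i)]{BGT}: given $\eta>0$, one can
decrease $c$ (which preserves \eqref{dom}) so that
\begin{equation}\label{Pot}
l(x)\le2\,l(y)\max\big\{(y/x)^{\eta},(y/x)^{-\eta}\big\},\qquad x,y\in(0,c].
\end{equation}
As $\eta$ is arbitrary, this implies $l(x)=x^{o(1)}$ as $x\to0$. Define
\[
\e=t^{1/\beta}\max\big\{\underline l(t)^{1/q},\underline l(t)^{1/r}\big\}\ \text{ in Theorem 2},
\qquad \e=(t\,|\log t|)^{1/\beta}\ \text{ in Theorem 3},
\]
where we take $r=\infty$ if $\beta=2$. Both theorems claim the bound $O(\e^p)$. By Lemma 1 it is enough to
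show that $H=O(1)$, with $d$ given by $U_s=X_s-ds$.

In both cases $\e=t^{1/\beta+o(1)}$, so we may take $t$ small enough that $\e$ and $t^{1/\beta}$ are less
than $c$. For $k>0$ set
\[
S_k=t\int_{\{|x|\le\e\}}\Big|\frac x\e\Big|^k d\nu(x),\qquad
B_k=t\e^{-k}+t\int_{\{\e<|x|\le c\}}\Big|\frac x\e\Big|^k d\nu(x).
\]
By \eqref{mom}, the second term of $H$ is $S_2+O(B_p)$. The first term is $O(B_1)$ if $U=X$, because
$a_\e=a_c-\int_{\{\e<|x|\le c\}}x\,d\nu(x)$. It is at most $S_1$ if $U=Y$, and it vanishes if $d=a$ and
$\nu$ is symmetric. So we must bound $S_2$ and $B_p$, together with $B_1$ in the case $U=X$ and $S_1$ in
the case $U=Y$.

\medskip
\noindent{\em Theorem 2.} Apart from $S_2$ for $\beta=2$, each $S_k$ on this list has $k>\beta$, and each
$B_k$ has $k<\beta$. Fix $\eta>0$ smaller than these distances $|k-\beta|$ and such that
$\beta\pm\eta\in[q,r]$, and take $c$ as in \eqref{Pot}. The number $\underline l(t)^{1/(\beta\pm\eta)}$ lies
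between $\underline l(t)^{1/q}$ and $\underline l(t)^{1/r}$, so
$t^{1/\beta}\,\underline l(t)^{1/(\beta\pm\eta)}\le\e$. Hence \eqref{Pot} with $y=t^{1/\beta}$ gives, for
$0<x\le c$,
\begin{equation}\label{key}
t\,x^{-\beta}l(x)\le2\max_\pm\ \underline l(t)\Big(\frac{t^{1/\beta}}x\Big)^{\beta\pm\eta}
\le2\max_\pm\Big(\frac\e x\Big)^{\beta\pm\eta}.
\end{equation}
Insert this in \eqref{dom} and substitute $|x|=\e u$. For the exponents in question we obtain
\[
S_k\le4\int_0^1u^{k-\beta-\eta}\,\frac{du}u<\infty,\qquad
B_k\le t^{1-k/\beta+o(1)}+4\int_1^\infty u^{k-\beta+\eta}\,\frac{du}u=O(1).
\]
Finally, if $\beta=2$ then $\e^2\ge t$, so $S_2\le\int_{\{|x|\le1\}}x^2\,d\nu(x)<\infty$.

\medskip
\noindent{\em Theorem 3.} Now each $S_k$ on the list has $k>\beta$, and each $B_k$ has $k\le\beta$. Write
$l\equiv C$. Since $t\e^{-\beta}=1/|\log t|$, integrating \eqref{dom} gives
\[
S_k\le\frac{2C}{(k-\beta)\,|\log t|}=O(1),\qquad
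B_k\le B_\beta\le\frac{1+2C\log(c/\e)}{|\log t|}=O(1).
\]
This completes both proofs. \hfill$\Box$

\section{Examples}

Many examples, with a discussion of the optimality of the rates, can be found in \cite[Section 3]{LP}.
The two below illustrate Lemma 1.

\medskip
\noindent$\bullet$ {\em The Gamma process} has $\nu(dx)=x^{-1}e^{-x}\ind{x>0}dx$ and $Y=X$. Here
$m_p=\Gamma(p)$, and $\E X_t^p=\Gamma(p+t)/\Gamma(t)\sim m_p\,t$ as $t\to0$. So for $p<1$ the constant
$81\,m_p$ of Theorem 1 is exact up to the numerical factor, which we have not tried to optimize.

\medskip
\noindent$\bullet$ {\em Logarithmic perturbations of stable L\'evy measures.} In the setting of Theorem 2,
let $\beta<2$, $c<1$ and $l(x)=|\log x|^\gamma$ with $\gamma\in\R$. Cut the jumps at
$\e=(t\,|\log t|^\gamma)^{1/\beta}=t^{1/\beta+o(1)}$. Then $t\e^{-\beta}l(\e)\to\beta^{-\gamma}$, so
\eqref{Pot} with $y=\e$ bounds the first member of \eqref{key} by a constant times the last. The rest of
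the proof is unchanged and yields
\[
\E\sup_{s\le t}|U_s|^p=O\big(t^{p/\beta}\,|\log t|^{\gamma p/\beta}\big).
\]
For these measures the conclusion of Theorem 2 thus holds with $q=r=\beta$.

\end{document}
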